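\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Absence of chirally symmetric liquids and crystals in cold confining matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large $N_c$ quark model with a linear Coulomb potential has been the main
example of cold matter that confines while its chiral symmetry is restored.
That conclusion assumes that the matter is a liquid. We remove this assumption
and find that the conclusion is reversed. A mean-field liquid of nonzero density
has infinite energy. Chirally symmetric crystals of finite energy do exist, but
we prove that none of them is a ground state. This holds for every chemical
potential, every lattice and every number of flavors, with no ansatz for the band
structure and no ultraviolet cutoff. The proof pairs the right-handed quarks with
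their mirror image. Stability against this pairing would make the projector on
the occupied right-handed levels continuous in the Brillouin zone, and the chiral
anomaly forbids such a projector.
\end{abstract}

\maketitle

\section{Introduction}

Can chiral symmetry be restored in cold matter while quarks are still confined?
In the vacuum, confinement is tied to chiral symmetry breaking by Casher's
argument \cite{Casher} and by anomaly matching \cite{Anomaly}. The anomaly
survives at finite density \cite{HSS}, but there it can be carried by gapless
fermions, and it has been argued that Casher's reasoning can be evaded as well
\cite{MP,GCasher}. The question is therefore a dynamical one.

The main evidence for a positive answer comes from the model with an
instantaneous linear potential \cite{Y,AD}. Glozman and Wagenbrunn solved its gap
equation numerically with a Pauli-blocked Fermi sphere. They found that the
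chirally broken solution disappears at $p_F=0.109\sqrt\sigma$, while the quark
energy stays infrared divergent \cite{GW}. Ref.~\cite{G} develops this into a
picture of a confining, chirally symmetric phase and discusses the order of the
transition. The restoration persists if the Fermi surface is smeared \cite{GSW}.
All these works assume that translations are unbroken.

\section{Quarkyonic liquids and crystals}

At large $N_c$ the confining force is not screened at any density \cite{MP}, and
such matter is expected to be inhomogeneous. Chiral density waves occur with
perturbative gluon exchange \cite{DGR} and in the 't~Hooft model \cite{ST}. The
closest earlier result is that of Kojo, Hidaka, McLerran and Pisarski
\cite{KHMP}, see also \cite{ICS}. To leading order in $\sqrt\sigma/\mu$ they
reduce the present model to $1+1$ dimensions and obtain chiral spirals. That
analysis does not reach $\mu\sim\sqrt\sigma$, where the symmetric phase was
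proposed, and it does not compare the spirals with general chirally symmetric
crystals. Adhikari, Cohen, Ayyagari and Strother \cite{ACAS} showed that at large
$N_c$ a nonzero, spatially varying condensate cannot give chiral restoration on
average. They leave open whether chiral symmetry breaking can vanish identically.

It thus remains to decide whether some chirally symmetric state, with any
periodic structure, can be the ground state at some density. We prove that within
the model it cannot.

Several ingredients are borrowed. That a density wave can gap Weyl nodes of
opposite chirality is familiar from semimetals \cite{WZ}. Deriving regularity
from stability is a strategy from the theory of harmonic and half-harmonic maps
\cite{SU,MiPe}, and we use Widman's hole-filling iteration \cite{Wid}. The
obstruction in Sec.~\ref{s:anomaly} is a form of the Nielsen--Ninomiya theorem
\cite{NN} and of the obstruction to spectral sections \cite{MePi}. The new steps
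are the mirror variation of Sec.~\ref{s:mirror} and the continuity that follows
from it in Sec.~\ref{s:cont}.

\section{The confining model in an inhomogeneous medium}

There are $N_f\ge1$ massless flavors. Their color densities interact through
\[
V(q)=\frac{8\pi\sigma}{(q^2+\mu_{IR}^2)^2},\qquad \mu_{IR}\to0,
\]
where the Casimir factor is included in $\sigma$. As in \cite{GW,KHMP}, the large
$N_c$ model means the rainbow, or Hartree--Fock, theory with a color-independent
density matrix. We make no further approximation.

A state is given by a countable additive group $\mathcal M$ of wave vectors and by
matrices $P(p,p')$ in Dirac and flavor space, with $p-p'\in\mathcal M$. For almost
every $k$ the Bloch matrix $P(k)=[P(k+G,k+G')]_{G,G'\in\mathcal M}$ obeys
$0\le P(k)\le1$. A liquid has $\mathcal M=\{0\}$. For a crystal $\mathcal M$ is a
lattice, and larger groups describe quasicrystals. Put $P_Q(p)=P(p+Q,p)$, and
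write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. In units of
$N_c/(2\pi)^3$ the grand potential per volume is
\begin{align}
\Omega={}&\int d^3p\,\tr(\alpha\cdot p-\mu)P(p,p)
+\frac{\sigma}{2\mu_{IR}}\int d^3p\,\tr(P-P^2)(p,p)\nonumber\\
&+\frac14\sum_Q\int\frac{d^3p\,d^3q}{(2\pi)^3}\,V(q)\,|P_Q(p+q)-P_Q(p)|^2 .
\label{O0}
\end{align}
The last two terms are the Fock energy, self-energies included. The direct term
vanishes by color neutrality. For a liquid, variation of the chiral angle gives
the gap equation of \cite{GW}.

The second term is nonnegative and forces $P^2=P$ in the infrared limit. From now
on $P$ is a projector, $\mu_{IR}=0$ and $\sigma=1$. The last term is then
$\frac12\sum_Q\langle P_Q,\Lambda P_Q\rangle$, where $\langle\ ,\ \rangle$ is the
real $L^2$ product and
\[
\Lambda=\sqrt{-\nabla_p^2},\qquad
\langle v,\Lambda v\rangle=\frac1{2\pi^2}\int d^3p\,d^3p'\,
\frac{|v(p)-v(p')|^2}{|p-p'|^4}.
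\]
In coordinate space $\Lambda$ is the linear potential $|x|$.

To subtract the energy of the Dirac sea, let
$\Pi(p)=\frac12(1-\eta(|p|)\,\alpha\cdot\hat p)$. Here $0\le\eta\le1$ is smooth,
vanishes near $0$, and equals $1$ for $|p|\ge1$. Put $\gamma=P-\Pi$. Up to a
state-independent constant,
\begin{equation}
\Omega=\int d^3p\,\tr\,(h(p)-\mu)\gamma(p,p)
+\frac12\sum_Q\langle\gamma_Q,\Lambda\gamma_Q\rangle,\qquad
h=\alpha\cdot p+\Lambda\Pi=\epsilon(|p|)\,\alpha\cdot\hat p .
\label{O}
\end{equation}
The function $\Lambda\Pi$ and its derivatives are bounded, so $\epsilon$ is
Lipschitz and $\epsilon=|p|+O(1)$. For $|p|\ge1$ the quark and antiquark numbers
are $n_+=\tr(1-\Pi)P(p,p)\ge0$ and $n_-=\tr\Pi(1-P(p,p))\ge0$. The first integrand
in (\ref{O}) equals $(\epsilon-\mu)n_++(\epsilon+\mu)n_-$, and $P^2=P$ gives
\begin{equation}
n_++n_-=\tr\,\alpha\cdot\hat p\;\gamma(p,p)=\sum_Q|\gamma_Q(p)|^2 .
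\label{nn}
\end{equation}
Hence $\Omega$ is bounded below, and an upper bound on $\Omega$ implies
\begin{equation}
\sum_Q\int d^3p\,(1+|p|)\,|\gamma_Q|^2+\sum_Q\langle\gamma_Q,\Lambda\gamma_Q\rangle\le C .
\label{finite}
\end{equation}

Consider first a liquid. The net quark number $N(p)=\tr\gamma(p,p)$ is an integer,
so $|\gamma(p,p)-\gamma(p',p')|^2\ge|N(p)-N(p')|/4N_f$. If $\Omega$ is finite, $N$
is integrable. The function $a(q)=\int d^3p\,|N(p+q)-N(p)|$ is subadditive and
tends to $2\int|N|$ at large $q$. Unless $N=0$, it follows that
$a(q)\ge{\rm const}\,|q|$ at small $q$, and $\int d^3q\,a(q)/q^4$ diverges. (This
is a standard argument for integer-valued functions \cite{Brezis}.) So \emph{a
liquid of nonzero density has infinite energy}.

For a Fermi sphere the divergent part of the energy density is
$(N_cN_f\sigma p_F^2/2\pi^3)\ln(1/\mu_{IR})$. Trouble of this kind with a $1/q^4$
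force is known \cite{BW,HB}. The cancellation shown in \cite{GIR} removes the
$1/\mu_{IR}$ term, but not this logarithm. A smeared Fermi surface, regarded as a
mean-field state, has $P^2\ne P$ and diverges linearly.

This alone does not exclude a symmetric phase. Call a state chirally symmetric if
its left--right block vanishes. This is necessary for invariance under $U(1)_A$,
and for $N_f\ge2$ also for invariance under $SU(N_f)_L\times SU(N_f)_R$. Take a
smooth, compactly supported, positive-energy spinor $v(p)$ of given chirality that
is nonzero on a closed cell of a lattice $\Gamma$. Add to the free Dirac sea the
projector on the vector $(v(k+G))_{G\in\Gamma}$, for each flavor and chirality.
This is a chirally symmetric crystal of finite energy, and by varying $\Gamma$ it
has any positive density. The main result concerns all such competitors.

\medskip\noindent
{\bf Theorem.} \emph{Let $\mu$ and $N_f\ge1$ be arbitrary. For every chirally
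symmetric crystal of finite $\Omega$ there is a state with a nonzero left--right
block and strictly smaller $\Omega$. If the scalar products of the lattice vectors
have rational ratios, as for the cubic lattices, this state can be chosen to be a
crystal.}
\medskip

Liquids, and states modulated periodically in one or two directions, are included
as special cases. The next three sections give the proof.

\section{Pairing with the mirror image}\label{s:mirror}

For a symmetric state $\Omega=\Omega_R+\Omega_L$. By parity we may assume
$\Omega_R\le\Omega_L$. From now on $P,\Pi,\gamma,h$ refer to the right-handed
block, where $\alpha$ reduces to the Pauli matrices $\tau$, and $\Gamma$ is the
reciprocal lattice. By (\ref{finite}), $\gamma(k)$ belongs to the Sobolev space
$H^{1/2}_{\rm loc}$ of functions with values in the Hilbert--Schmidt matrices. The
norm $|\gamma(k)|$ is periodic.

Choose a plane $n\cdot k=s$ with $|n|=1$, and write
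\[
t=n\cdot k-s,\qquad \tilde k=k-2tn,\qquad \tilde v(k)=v(\tilde k),\qquad O=1-2nn^T .
\]
Since $(\tau\cdot n)(\tau\cdot Op)(\tau\cdot n)=-\tau\cdot p$, the matrix
$(\tau\cdot n)P(Op,Op')(\tau\cdot n)$ is a left-handed state with grand potential
$\Omega_R$. We replace the left-handed block by this mirror image, which does not
raise $\Omega$. On the left-handed momenta $k-2sn+OG$ the new Bloch matrix is
$P(\tilde k)$, up to the constant spin matrix $\tau\cdot n$. We shall mix it with
the right-handed Bloch matrix $P(k)$.

The mixing must leave the deep Dirac sea untouched, so we first align the spins
there. Fix any point $k_0$ and let $B_a$ be the ball of radius $a$ around it.
Choose $\ell<1/10$ such that the lattice translates of $B_{10\ell}$ are disjoint.
For $|k_0+G|\ge3$, let $T_G(k)\in SU(2)$ rotate the direction of $k+G$ into that of
$k_0+G$ along the shortest arc when $k\in B_{5\ell}$. Cut off the rotation angle
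smoothly so that $T_G=1$ outside $B_{6\ell}$. For the finitely many other $G$ put
$T_G=1$. All derivatives of $T=\bigoplus_GT_G$ are bounded in operator norm. Write
$\mathcal TX=TXT^\dagger$ and define
\[
u=\zeta\,(\mathcal TP-\Pi(k_0)),\qquad
Z=\zeta_1\,(\mathcal T\Lambda\gamma-\Lambda u),\qquad D=u-\tilde u .
\]
Here $\zeta\in C_c^\infty(B_{5\ell})$ equals $1$ on $B_{4\ell}$, and
$\zeta_1\in C_c^\infty(B_{4\ell})$ equals $1$ on $B_{3\ell}$. We have
$u=\mathcal T\zeta\gamma+u_0$, where $u_0$ is smooth, compactly supported and has
finitely many nonzero entries.

We need one commutator bound. If $\mathcal A(k)-1$ is a smooth, compactly supported
operator function, then $[\Lambda,\mathcal A]$ is bounded on $H^{1/2}$, on $H^1$
and on $L^p$ for $1<p<\infty$. To see this, expand $\mathcal A-1$ in plane waves.
The operator $e^{-ib\cdot k}[\Lambda,e^{ib\cdot k}]$ is the Fourier multiplier
\[
|x+b|-|x|=\int_0^1d\lambda\;b\cdot\frac{x+\lambda b}{|x+\lambda b|}.
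\]
This is an average of modulated Riesz transforms, so its norm on each of these
spaces is at most $C|b|$ \cite{Stein}. Now
\[
Z=\zeta_1\big(\mathcal T\Lambda(1-\zeta)\gamma-[\Lambda,\mathcal T]\zeta\gamma-\Lambda u_0\big),
\]
and the first and third terms are smooth. Therefore
\begin{equation}
\text{if $\gamma$ is locally in $H^{1/2}$, $H^1$ or $L^8$, then $u$ and $Z$ lie in the same space.}
\label{inherit}
\end{equation}

Let the plane meet $B_\ell$, and let $f\in C_c^\infty(B_\ell)$ be real. Then
$\tilde k\in B_{3\ell}$ on the support of $f$. With $A=\mathcal TP$, the two Bloch
matrices form $A\oplus\tilde A$ in the aligned frame, and $A-\tilde A=D$. Rotating
the two chiralities into each other by the angle $\theta f(k)$ gives the projector
\begin{equation}
\begin{pmatrix}
A-D\sin^2\theta f& D\sin\theta f\cos\theta f\\
D\sin\theta f\cos\theta f&\tilde A+D\sin^2\theta f
\end{pmatrix}.
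\label{trial}
\end{equation}
Its group of wave vectors is generated by $\Gamma$, $O\Gamma$ and $2sn$. Its grand
potential is $2\Omega_R+\theta^2\Omega_2+O(\theta^4)$, and $\Omega_2$ has three
parts. The constants below do not depend on $f$ or on the plane.

(i) \emph{Interaction in the left--right block.} In the original frame this block
is $\theta W+O(\theta^3)$ with $W=T^\dagger fD\tilde T$. The entry $W_{GG'}$
carries the wave vector $G-OG'+2sn$, which does not depend on $k$. The contribution
is therefore $\langle W,\Lambda W\rangle$, plus the interference of entries that
have the same wave vector. Such entries live on balls displaced by nonzero lattice
vectors, so the interference is at most $C\|W\|_2^2\sum_{G\ne0}|G|^{-4}$. By the
commutator bound the total is at most
$\langle fD,\Lambda fD\rangle+C\|fD\|_2^2$.

(ii) \emph{Interaction in the diagonal blocks.} On $B_{3\ell}$ we have
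$\mathcal T\Lambda\gamma=\Lambda u+Z$, and $\Lambda$ commutes with reflections.
The contribution is $-\langle f^2D,\Lambda D+Z-\tilde Z\rangle$.

(iii) \emph{One-body term.} The chemical potential cancels between the two blocks.
With $h_G=T_Gh(k+G)T_G^\dagger$, what remains is
$-\int f^2\sum_G\tr(h_G-\tilde h_G)D_{GG}$. The sums for the separate blocks
converge absolutely by (\ref{finite}). For $|k_0+G|\ge3$ we have
$h_G=\epsilon(|k+G|)S_G$ with the constant matrix $S_G=1-2\Pi(k_0+G)$. By
(\ref{nn}), $\tr S_Gu_{GG}$ is the squared norm of the $G$-th block column of $u$.
Since $\epsilon$ is Lipschitz, the Cauchy--Schwarz inequality bounds the sum over
these $G$ by $C|t||D|(|u|+|\tilde u|)$. The finitely many other $G$ give at most
$C|t||D|$.

If $\Omega_2<0$ for some $k_0$, plane and $f$, then $fD\ne0$, and (\ref{trial})
with small $\theta$ is the required state. Suppose that this never happens. Then
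for all $k_0$ and all such planes and $f$,
\begin{align}
J(f)&\equiv\langle fD,\Lambda fD\rangle-\langle f^2D,\Lambda D\rangle\nonumber\\
&\ge-C\int d^3k\,f^2\Big(|D|^2+|Z-\tilde Z|^2+t^2\big(1+|u|^2+|\tilde u|^2\big)\Big).
\label{stab}
\end{align}
We shall derive a contradiction from (\ref{stab}).

This will also prove the last sentence of the theorem. For a rational lattice, the
planes with $n$ along a lattice vector and $2sn\in\mathbb Q\Gamma$ are dense, and
for them (\ref{trial}) is periodic. Both sides of (\ref{stab}) are continuous in
the plane, so stability for these planes already implies (\ref{stab}).

\section{Stability makes the Bloch projector continuous}\label{s:cont}

Since $D$ is odd under the reflection, the natural test function is $f\sim1/t$. To
use it we first need one derivative of $u$. We approximate $1/t$ as follows.

Call $F(y)$ a profile if it is odd and compactly supported, and if for $y>0$ it is
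Lipschitz and nonincreasing with $0\le F\le1$ and $|yF'|\le2$. Put
\[
\varphi(t)=\int_0^\infty dy\,F(y)\sin yt,\qquad \psi_\xi(y)=F(y-\xi)-F(y+\xi).
\]
Then $\varphi$ is smooth, and
$\varphi(t)(e^{i\xi t}-e^{-i\xi t})=\frac1{2i}\int dy\,\psi_\xi(y)e^{iyt}$. Every
profile satisfies
\begin{equation}
|\varphi(t)|\le\frac2{|t|},\qquad|\psi_\xi|\le2,\qquad|y\psi_\xi(y)|\le8|\xi|,
\qquad\int dy\,|F(y-a)-F(y)|\le4|a| .
\label{prof}
\end{equation}
The first and last bounds follow from the total variation of $F$. For the third,
use $|\psi_\xi|\le2$ when $|y|\le2|\xi|$ and the bound on $F'$ otherwise. Constants
$C$ below do not depend on the profile.

\subsection{The projector has a square-integrable gradient}

Let $\bar k=k-tn$ be the foot of $k$ on the plane. Take
$f=\kappa(\bar k,t)\varphi(t)$, where $\kappa$ is smooth and supported in
$\bar k\in B_{\ell/2}$, $|t|<\ell/2$, and where $\chi=\kappa(\cdot,0)$ equals $1$
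near $k_0$. We integrate (\ref{stab}) over $s$ and average over $n$, using
$ds\,d^3k=d^3\bar k\,dt$. The average of
$\int d^3\bar k\,dt\,|v(\bar k+tn)-v(\bar k-tn)|^2/t^2$ is a multiple of
$\langle v,\Lambda v\rangle$. So by (\ref{inherit}) and (\ref{prof}) the right side
of (\ref{stab}) is bounded below uniformly in the profile.

On the left we Fourier transform from $(\bar k,t)$ to $(X,y)$. The operator
$\Lambda$ acts at fixed $s$ and becomes $\sqrt{X_\perp^2+y^2}$, where $X_\perp$ is
the part of $X$ orthogonal to $n$. With $b=(\mathbf b,b_0)$ we find, up to a
positive numerical factor,
\begin{gather*}
\int ds\,J(f)=\int d^3X\,d^4b\,d^4b'\;\hat\kappa(b)^*\hat\kappa(b')\,
\tr\big[\hat u(X-\mathbf b)^\dagger\hat u(X-\mathbf b')\big]\,M,\\
M=\int dy\,\Big(\sqrt{X_\perp^2+y^2}-|X-\mathbf b'|\Big)\,
\psi_{n\cdot(X-\mathbf b)}(y-b_0)\,\psi_{n\cdot(X-\mathbf b')}(y-b_0').
\end{gather*}
Set $b=b'=0$ in the three factors of $M$, one at a time. When a factor $\psi$ is
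changed, bound the change in $L^1$ and the rest in $L^\infty$. By (\ref{prof}) the
total error is at most $C(1+|X|)(1+|b|+|b'|)^2$. Since $\hat\kappa$ decreases
rapidly, it contributes at most $C\|u\|_{H^{1/2}}^2$. In the main term the $b$
integrals produce $\widehat{\chi u}$. After the average over $n$ we obtain
\begin{gather}
-\int d^3X\,m(|X|)\,|\widehat{\chi u}(X)|^2\le C,\label{mult}\\
m(r)=\frac2r\int_0^rd\xi\int_0^\infty dy\,\Big(\sqrt{r^2-\xi^2+y^2}-r\Big)\psi_\xi(y)^2 .
\nonumber
\end{gather}

Choose $F=(1+y/L)^{-1/2}(1-y/L')_+$ for $y>0$ and let $L'\to\infty$. With
$\delta=|y-\xi|$, the bracket in $m$ has modulus at most $\delta$, and
$\psi_\xi^2\le CL\min(\delta^{-1},\xi^2\delta^{-3})$. Thus $|m(r)|\le CLr$. Since
$\chi u\in H^{1/2}$, dominated convergence gives (\ref{mult}) for
$F=(1+y/L)^{-1/2}$, with the same $C$.

We now estimate $m$ for this $F$, first with $L=1$. For $y<\xi$ the bracket is at
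most $-(\xi^2-y^2)/2r$. By convexity, $|\psi_\xi|=F(\xi-y)+F(\xi+y)\ge2F(\xi)$.
This part of the $y$ integral is therefore at most
\[
-\frac{4}{3r}\,\frac{\xi^3}{1+\xi}.
\]
For $y>\xi$ the bracket is at most $y-\xi$, and
\[
\psi_\xi(y)^2=\frac2{1+y}\sum_{j\ge1}(1-c_j)\Big(\frac{\xi}{1+y}\Big)^{2j},
\qquad c_j=4^{-j}\binom{2j}{j}.
\]
Using $c_1=\frac12$, $c_2=\frac38$ and $\sum_j1/j(2j-1)=2\ln2$, this part is at most
\[
\sum_{j\ge1}\frac{1-c_j}{j(2j-1)}\,\frac{\xi^{2j}}{(1+\xi)^{2j-1}}
\le\Big(2\ln2-\frac12-\frac1{16}\Big)\frac{\xi^2}{1+\xi}
\le\frac56\,\frac{\xi^2}{1+\xi}.
\]
Because $\xi/(1+\xi)$ increases, Chebyshev's inequality for the measure $\xi\,d\xi$
gives $\int_0^r\frac{\xi^3d\xi}{1+\xi}\ge\frac{2r}3\int_0^r\frac{\xi^2d\xi}{1+\xi}$.
Hence
\[
m(r)\le\frac2r\Big(\frac56-\frac89\Big)\int_0^r\frac{\xi^2d\xi}{1+\xi}
\le-\frac{r^2}{27(1+r)} .
\]
For general $L$, scaling gives $m(r)\le-r^2/[27(1+r/L)]$. Letting $L\to\infty$ in
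(\ref{mult}) shows that $\chi u\in H^1$. As $k_0$ was arbitrary,
$\gamma\in H^1_{\rm loc}$, and by (\ref{inherit}) $u,Z\in H^1$.

\subsection{Mirrors through one point}

Now let all planes pass through a point $c\in B_{\ell/2}$, and denote the average
over $n$ by a bar. Let $U(k,z)=e^{-z\Lambda}u$ be the harmonic extension of $u$ to
$z>0$. Put
\[
r=|k-c|,\qquad\varrho=\sqrt{r^2+z^2},\qquad Y=\frac{U-\tilde U}{t},
\qquad e=\overline{|Y|^2}.
\]
For $R\le\ell/4$ let $g$ be a fixed smooth function of $\varrho/R$ that equals $1$
for $\varrho\le R$ and is supported in $\varrho<2R$.

Suppose first that $u$ is a Schwartz function. Then $Y$ is smooth and
$J(g/t)$ is well defined. At $z=0$ we have $\Lambda D/t=-\partial_zY$. Since $tY$
is harmonic, $\Delta Y=-2\partial_tY/t$. We apply the Dirichlet principle to the
first term of $J$ and Green's formula to the second. With integrals over $z>0$,
\begin{equation}
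J(g/t)\le\int\Big(|\nabla(gY)|^2-\nabla(g^2Y)\cdot\nabla Y-g^2\,Y\cdot\Delta Y\Big)
=\int\Big(|\nabla g|^2|Y|^2+\frac{g^2}t\,\partial_t|Y|^2\Big).
\label{ext}
\end{equation}
In polar coordinates around $c$, with $\nu=t/r$,
\begin{equation}
\frac1t\,\partial_t=\frac1r\,\partial_r+\frac{1-\nu^2}{r^2\nu}\,\partial_\nu .
\label{polar}
\end{equation}
Let $a_l(r,z)$ be the mean square, over the sphere of radius $r$, of the component
of $U$ with angular momentum $l$. The angle between $k-c$ and $\tilde k-c$ has
cosine $1-2\nu^2$. By the addition theorem, the average of $|Y|^2$ over $n$ and
over the azimuth, at fixed $r,\nu,z$, is
\begin{equation}
\frac2{r^2}\sum_la_l\,p_l(\nu),\qquad
p_l(\nu)=\frac{1-\mathsf P_l(1-2\nu^2)}{\nu^2},
\label{leg}
\end{equation}
where $\mathsf P_l$ is the Legendre polynomial. Since
$|\mathsf P_l'|\le\mathsf P_l'(1)$ on $[-1,1]$, we have
$0\le p_l(\nu)\le p_l(0)=l(l+1)$. The angular part of (\ref{polar}) therefore
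contributes with a definite sign:
\[
\int_0^1d\nu\,\frac{1-\nu^2}{\nu}\,p_l'(\nu)
=\int_0^1d\nu\,\Big(1+\frac1{\nu^2}\Big)\big(p_l(\nu)-p_l(0)\big)\le0 .
\]
We drop it and integrate the radial part by parts. This gives
\begin{equation}
\overline{J(g/t)}\le\int d^3k\,dz\;e\,\Big(|\nabla g|^2-\frac{\partial_rg^2}{r}-\frac{g^2}{r^2}\Big).
\label{key}
\end{equation}

To combine (\ref{key}) with (\ref{stab}) for $u\in H^1$, integrate over $c$ with a
weight $0\le w\in C_c^\infty(B_{\ell/2})$. Let $\Psi_x(X)$ be the Fourier transform
of $g\varphi(t)(e^{ix\cdot k}-e^{ix\cdot\tilde k})$ with the origin at $c$. It is
the convolution of $\hat g$ with $\psi_{n\cdot x}/2i$ placed on the line through
$x$ parallel to $n$. By (\ref{prof}),
\[
\|\Psi_x\|_1\le C|x|,\qquad|\Psi_x|\le C,\qquad|X\Psi_x(X)|\le C(1+|x|).
\]
As a quadratic form in $\hat u$, the quantity $\int d^3c\,w\,\overline{J(g\varphi)}$
has a kernel proportional to
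\[
\hat w(x-x')\;\overline{\int d^3X\,(|X|-|x'|)\,\Psi_x^*\Psi_{x'}}\,.
\]
This is bounded by $C|\hat w(x-x')|(1+|x|)(1+|x'|)$, which defines a bounded form
on $H^1$. The same bounds hold for $F={\rm sign}\,y$, that is, for $\varphi=1/t$.

Now take the profiles $F=(1-a\ln(1+y))_+$ for $y>0$ and let $a\to0$. At fixed $\xi$
the difference between $\psi_\xi$ and its value for $F={\rm sign}\,y$ stays bounded
in $L^1$, and tends to zero uniformly even after multiplication by $1+|y|$. So the
kernel converges pointwise to the one for $\varphi=1/t$, and dominated convergence
applies. The limiting form thus obeys the averaged bound (\ref{stab}) with $f^2$
replaced by $4g^2/t^2$ on the right.

The limiting form also obeys the averaged bound (\ref{key}), because Schwartz
functions are dense and both sides are continuous on $H^1$. For the right side
this follows from $\int d^3c\,e\le4\|\nabla u\|_2^2$ at fixed $k-c$ and $z$.

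Since $w$ is arbitrary, we conclude that for almost every $c\in B_{\ell/2}$ and all
$R=2^{-j}\ell/4$,
\begin{equation}
I_c(R)\equiv\int_{\varrho<R}\frac e{r^2}\le\frac C{R^2}\int_{R<\varrho<2R}e\;+\;CE_c(R),
\label{hole}
\end{equation}
where
\[
E_c(R)=\int_{r<2R}d^3k\,\Big(\overline{t^{-2}\big(|D|^2+|Z-\tilde Z|^2\big)}+1+|u|^2\Big).
\]

From $p_l\le\min(l(l+1),2/\nu^2)$ we get $\int_0^1p_l\,d\nu\le Cl$. By (\ref{leg})
the spherical mean of $e$ is then at most $Cr^{-2}\sum_ll\,a_l$. In particular it
is bounded by a multiple of the spherical mean of $|\nabla U|^2$. The same
computation applies to $u$ and $Z$. Together with
$\sum l\,a_l\le(\sum a_l)^{1/2}(\sum l^2a_l)^{1/2}$ and $u\in L^6$, it gives
\begin{equation}
E_c(R)\le C\sum_{v=u,Z}\|\nabla v\|_2\,\|v/r\|_{L^2(r<2R)}+CR^2 .
\label{err}
\end{equation}

\subsection{Continuity}

We first show that, for $0\le\beta<1$,
\begin{equation}
I_c(R)\le CR^{2\beta}\ \text{ for a.e.\ $c$ and all $R\le\ell/4$}
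\quad\Longrightarrow\quad|\nabla U(k,z)|\le Cz^{\beta-1}
\label{grad}
\end{equation}
for $k\in B_{\ell/8}$ and small $z$. Since $|t|\le r\le R$, we have
$I_c(R)\ge R^{-4}\int_{\varrho<R}\overline{|U-\tilde U|^2}$. Integrate this over all
$c$ within $R/2$ of a point $k_1\in B_{\ell/4}$. When $c$ ranges over the ball of
radius $R/4$ around $k$ and $n$ over the sphere, the displacement $q=\tilde k-k$
covers $|q|<R/4$ with a density bounded below by a numerical constant. Hence
\[
\int_0^{R/2}dz\int_{|k-k_1|<R/4}d^3k\int_{|q|<R/4}d^3q\;|U(k+q,z)-U(k,z)|^2\le CR^{7+2\beta}.
\]
The harmonic function $\nabla_kU$ at $(k_1,R/4)$ equals its average against a
radial bump of radius $R/8$. Move the derivative onto the bump, and subtract from
$U$ its mean over $|k-k_1|<R/8$ at each $z$. The Cauchy--Schwarz inequality then
gives $|\nabla_kU|\le Cz^{\beta-1}$. Interior estimates for harmonic functions give
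$|\partial_z^2U|=|\nabla_k^2U|\le Cz^{\beta-2}$. Integration in $z$ down from a
fixed height completes the proof of (\ref{grad}).

We use (\ref{grad}) twice. First take $R=\ell/4$ in (\ref{hole}). The right side is
bounded uniformly in $c$, by $\int|\nabla U|^2=\langle u,\Lambda u\rangle$, by
(\ref{err}) and by Hardy's inequality. Since $I_c$ increases with $R$, (\ref{grad})
applies with $\beta=0$. Interpolating between $|\partial_zU|\le C/z$ and
$\|\partial_zU(\cdot,z)\|_2\le\|\nabla u\|_2$ gives
$\|\partial_zU(\cdot,z)\|_{L^8(B_{\ell/8})}\le Cz^{-3/4}$. This is integrable in
$z$, so $u\in L^8(B_{\ell/8})$. As $k_0$ was arbitrary, (\ref{inherit}) gives
$u,Z\in L^8$. H\"older's inequality in (\ref{err}) now yields $E_c(R)\le CR^{1/8}$.

Second, on the shell in (\ref{hole}) we have $R^{-2}\le4r^{-2}$. Thus
$I_c(R)\le C\,[I_c(2R)-I_c(R)]+CR^{1/8}$, or
\[
I_c(R)\le\frac{C}{C+1}\,I_c(2R)+R^{1/8}.
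\]
Iteration gives $I_c(R)\le CR^{2\beta}$ with some $\beta>0$, uniformly in $c$. By
(\ref{grad}), $|\nabla U|\le Cz^{\beta-1}$. Join two nearby points $k,k'$ by a path
that rises to the height $z=|k-k'|$. This gives $|u(k)-u(k')|\le C|k-k'|^\beta$ near
$k_0$. So (\ref{stab}) implies that \emph{$\gamma(k)$ is everywhere continuous in
the Hilbert--Schmidt norm}.

\section{The anomaly forbids a continuous projector}\label{s:anomaly}

Suppose that $\gamma(k)$ is continuous. Mollify it in $k$, and multiply it on both
sides by a smooth cutoff in $|k+G|$ that vanishes above a large momentum $K>1$. The
resulting $\gamma_1$ is smooth and is again the Bloch matrix of a
$\Gamma$-periodic operator. By compactness of the unit cell we can arrange
$|\gamma-\gamma_1|<1/2$ for all $k$. Then $H(k)=1-2(\Pi+\gamma_1)$ lies at distance
less than $1$ from the involution $1-2P(k)$, so it is invertible. Modes with
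$|p|\ge K$ are decoupled, and on them $H=\tau\cdot\hat p$.

Let $\mathcal C$ be the cell spanned by a basis $G_1,G_2,G_3$ of $\Gamma$. Let
$\mathcal G=\{\sum_i j_iG_i:|j_i|\le j_{\max}\}$ be so large that the
parallelepiped $\mathcal C+\mathcal G$ contains the ball $|p|\le K$ in its
interior. For $k\in\mathcal C$ the modes $G\in\mathcal G$ form a finite, decoupled,
invertible block of $H(k)$. The projector $\pi(k)$ on its negative eigenvalues is
smooth. The Berry curvature $\tr(\pi\,d\pi\wedge d\pi)$ is a closed form, so its
flux through $\partial\mathcal C$ is zero.

Now compare opposite faces, at $k$ and at $k+G_i$. The sets of momenta
$k+\mathcal G$ and $k+G_i+\mathcal G$ coincide except for one outer layer each. The
common part gives the same matrix on both faces, and its flux cancels. The outer
layers are decoupled, and together they cover $\partial(\mathcal C+\mathcal G)$
once. The total flux is therefore that of $N_f$ copies of
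$\frac12(1-\tau\cdot\hat p)$ through a surface around $p=0$. This is the monopole
flux $\pm2\pi iN_f$, which is not zero.

The contradiction shows that (\ref{stab}) cannot hold, and the theorem is proved.

\section{Is there a chiral restoration phase transition?}

Within the model there is no transition, of any order, to a chirally symmetric
liquid or crystal. In every periodic ground state the bilocal condensate
$\langle\psi_L^\dagger(x)\psi_R(y)\rangle$, as a matrix in spin and flavor, is
nonzero.

The statement does not rely on a periodic ground state existing. For a fixed
lattice, the minimum of $\Omega$ over chirally symmetric states is attained.
Indeed, along a minimizing sequence (\ref{finite}) makes the large-$G$ entries of
$\gamma$ uniformly small and the remaining entries compact in $L^2(\mathcal C)$. A
subsequence thus converges almost everywhere to a projector, and Fatou's lemma
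applies to (\ref{O}). The theorem, applied to this minimizer, gives
\[
\inf_{\text{all states}}\Omega\;<\;
\min_{\text{chirally symmetric, $\Gamma$-periodic}}\Omega
\qquad\text{for every $\mu$ and every $\Gamma$.}
\]

The mechanism is easiest to see for the free Dirac sea, with the mirror through
$k=0$. There $D=-(t/|k|)\,\tau\cdot n$, and $f=g/t$ produces an ordinary mass term
with chiral angle proportional to $\phi=g/|k|$. The form $J$ is proportional to
$\langle\phi,(\Lambda-4/\pi|k|)\phi\rangle$. It is unbounded below, because $4/\pi$
exceeds the sharp constant $2/\pi$ in Kato's inequality. This is the vacuum
instability of Ref.~\cite{Y}.

Pauli blocking removes this particular singularity of the projector, as found in
\cite{GW,G}. It does so at the price of another one, the Fermi surface, whose
energy is infinite. A crystal can remove the Fermi surface, but the anomaly forces
each chirality to keep a discontinuity somewhere in the Brillouin zone.
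Section~\ref{s:cont} shows that a discontinuity of any shape is incompatible with
stability against left--right pairing. In this sense the link between confinement
and chiral symmetry breaking extends to all densities.

The result has definite limits. It does not identify the ground state or give the
size of the symmetry breaking, and the spatial average of
$\langle\bar\psi\psi\rangle$ may well vanish. It does not exclude chirally
symmetric states with no periodicity at all. Finally, it concerns the unscreened
large $N_c$ model. At $N_c=3$, screening \cite{GS} or correlations beyond the mean
field could change the outcome. A confining and chirally symmetric liquid in QCD
would have to owe its existence to effects absent from this model.

\end{document}
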